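\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\def\wt{\widetilde}
\def\ls{\lesssim}
\def\ve{\varepsilon}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\cM{\mathcal M}
\def\cB{\mathcal B}

\begin{document}
\title{\textbf{Global Stability of Strong Rarefaction Waves and Steady-States to Outflow Problem for the Full Two-Phase Flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the outflow problem for the viscous two-phase flow model with isothermal particle pressure, for initial data of arbitrary size without vacuum. If the outflow is expansive and subsonic at the boundary, every solution converges uniformly to a rarefaction wave. No smallness is imposed on the wave or on the data, and the sound speeds of the two phases are arbitrary. The same holds on the whole line for two rarefaction waves of arbitrary strength. For a supersonic far field, every solution converges to the steady-state once the boundary strength is below a threshold that does not depend on the data.
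\end{abstract}

\section{Introduction}

A viscous fluid and a suspended phase interacting through drag are described by the full two-phase flow model
\begin{equation}\label{f}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+[\rho u^2+p(\rho)]_x=\mu u_{xx}+n(v-u),\\
&n_t+(nv)_x=0,\\
&(nv)_t+[nv^2+An]_x=(nv_x)_x-n(v-u).
\end{aligned}\right.
\end{equation}
Here $\rho,n>0$ are the densities, $u,v$ are the velocities, and $p(\rho)=A_1\rho^\gamma$, with $\gamma\ge1$ and $A_1,A,\mu>0$. The linear pressure and the degenerate viscosity of the second phase come from the Chapman--Enskog expansion of the Navier--Stokes--Vlasov--Fokker--Planck system \cite{LWW}.

Write $U=(\rho,u,n,v)$ and $U_+=(\rho_+,u_+,n_+,u_+)$, where $\rho_+,n_+>0$. The outflow problem on $x>0$ prescribes
\begin{equation}\label{bc}
U(0,x)=U_0(x),\qquad (u,v)(t,0)=(u_-,u_-),\qquad u_-<0.
\end{equation}
We call the data \emph{admissible} if
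\begin{equation}\label{data}
U_0-U_+\in H^1,\quad \inf\rho_0>0,\quad\inf n_0>0,\quad n_0'\in L^\infty,\quad u_0(0)=v_0(0)=u_-.
\end{equation}

For one phase, Matsumura \cite{M} listed the wave patterns expected at large times. Stability under small perturbations was proved for steady-states in \cite{KNZ} and for rarefaction waves in \cite{KZ}. Large perturbations of weak boundary layers were treated in \cite{HQ,Q,WWZ}. On the whole line, Matsumura--Nishihara \cite{MN} proved that rarefaction waves of any strength attract data of any size. Zhang--Zhao \cite{ZZ} recently obtained a large-data theorem for shocks whose strength is small in terms of the data.

For two phases, Li--Zhao--Zuo \cite{LZZ} studied weak steady-states of the outflow problem under small perturbations, allowing a power law for the second pressure. See \cite{LZ1} for a related model and \cite{LZ2} for the inflow problem. Planar rarefaction waves of the underlying kinetic systems are considered in \cite{LWW,LWW2}, and large weak solutions on a torus in \cite{WS}.

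To our knowledge, no nonconstant wave of \eqref{f} was known to attract all data. The argument of \cite{MN} rests on a sign in the relative energy identity, and the drag destroys this sign unless the two sound speeds coincide. The same term causes the restriction on the sound speeds in the sonic case of \cite[Theorem 1.2]{LZZ}. The purpose of this paper is to overcome this obstruction for rarefaction waves, without any smallness, and to prove global stability of the supersonic steady-states.

Let $k=n_+/\rho_+$. If $u=v$ and $n=k\rho$, the inviscid mixture obeys the Euler equations with density $(1+k)\rho$ and pressure $p(\rho)+kA\rho$. Its sound speed and far-field Mach number are
\[
c(\rho)=\Big(\frac{p'(\rho)+kA}{1+k}\Big)^{1/2},\qquad M_+=\frac{|u_+|}{c(\rho_+)}.
\]
The forward rarefaction curve through $U_+$ is
\[
\mathcal U(\lambda)=(\rho,u,k\rho,u),\qquad u=u_+-\int_\rho^{\rho_+}\frac{c(s)}s\,ds,\qquad \lambda=u+c(\rho).
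\]
Both $u$ and $\lambda$ increase strictly with $\rho$ and tend to $-\infty$ as $\rho\to0$. For $u_-\le u_+$, let $\mathcal U(\lambda_-)$ be the state with velocity $u_-$, and let $\mathcal U(\lambda_+)=U_+$. The rarefaction wave is
\[
U^r(x/t)=\mathcal U\big(\min\{\max\{x/t,\lambda_-\},\lambda_+\}\big).
\]
The condition $\lambda_->0$ says that the state at the boundary is subsonic.

By a \emph{global strong solution} we mean a solution with positive densities such that, for every $T$,
\[
U-U_0\in C([0,T];H^1),\qquad (u_x,v_x)\in L^2(0,T;H^1).
\]

\begin{thm}\label{T1}
Let $u_-<0$, $u_-\le u_+$ and $\lambda_->0$. For all admissible data, the problem \eqref{f}--\eqref{bc} has a unique global strong solution. Its densities are bounded above and away from zero uniformly in time, $\sup_{t\ge1}\|U(t)-U^r(\cdot/t)\|_{L^2}<\infty$, and
\[
\lim_{t\to\infty}\sup_{x\ge0}|U(t,x)-U^r(x/t)|=0.
\]
\end{thm}

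\begin{thm}\label{T2}
Let $u_+<0$ and $M_+>1$. There is $\delta_0>0$, depending only on $U_+$ and the constants in \eqref{f}, such that for $\delta:=|u_--u_+|\le\delta_0$ the following holds. The outflow problem has a steady-state $\wt U$ with far field $U_+$. For all admissible data it has a unique global strong solution, and
\[
\lim_{t\to\infty}\sup_{x\ge0}|U(t,x)-\wt U(x)|=0.
\]
\end{thm}

The proof of Theorem \ref{T1} also gives the two-phase counterpart of the theorem of Matsumura--Nishihara.

\begin{thm}\label{T3}
Consider \eqref{f} on $\mathbb R$ with far fields $U_\pm=(\rho_\pm,u_\pm,k\rho_\pm,u_\pm)$, where $k,\rho_\pm>0$ and
\[
u_+-u_-\ge\Big|\int_{\rho_-}^{\rho_+}\frac{c(s)}s\,ds\Big|.
\]
Let $U^r(x/t)$ be the Riemann solution of the mixture, which consists of at most two rarefaction waves. Assume that $U_0-U_\pm\in L^2(\mathbb R_\pm)$, $U_0'\in L^2$, $n_0'\in L^\infty$, $\inf\rho_0>0$ and $\inf n_0>0$. Then there is a unique global strong solution, and $\sup_x|U(t,x)-U^r(x/t)|\to0$ as $t\to\infty$.
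\end{thm}

\begin{rmk}
If $u_+<0$ and $M_+<1$, Theorem \ref{T1} applies to every $u_-<u_+$ above the sonic velocity of the rarefaction curve. For these values there is no admissible steady-state. In particular, for the model \eqref{f}, the set $\Omega_-$ of \cite[Theorem 1.1]{LZZ} contains none of them. Theorem \ref{T2} also shows that the supersonic steady-state is unique in the class \eqref{data}.
\end{rmk}

\begin{rmk}
We do not treat sonic layers, their superposition with rarefaction waves, shocks, or a nonlinear particle pressure. The condition $n_0'\in L^\infty$ is used only to exclude vacuum in finite time.
\end{rmk}

We now describe the proofs. For a rarefaction wave, the term without a sign is
\[
\int\varpi\,[n(v-\wt u)-k\rho(u-\wt u)]\,dx,
\]
where $\wt u$ is the velocity of the wave and $\varpi$, of size $1/t$, is the slip that the wave requires. This term is critical, and its coefficient is not small. The main observation is that it is linear in the conserved quantities. Up to a harmless remainder, the bracket equals $-(Z_t+\wt uZ_x)$, where $Z$ is the mass of the second phase that has crossed a given fluid particle. The drag dissipation controls $Z$ by its square root, except where the densities are large. An interaction estimate handles that part, with a logarithm to spare. A recursion over dyadic times then shows that the relative energy is $O(t^{1/3})$. At this growth rate a weighted estimate closes, and the energy is in fact bounded.

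For steady-states, the usual weighted estimate has cubic errors that large data do not allow us to absorb. We truncate the weight at a distance $r$ from the boundary and maximize the resulting functional over $r$. At a maximizer the local energy is bounded by a constant independent of the data, and the errors become linear in the dissipation.

We use several known devices. These are the weights of Goodman \cite{G} and Kang--Vasseur \cite{KV}, the effective velocity of Bresch--Desjardins \cite{BD} with Haspot's $L^\infty$ argument \cite{H}, and higher velocity moments as in Mellet--Vasseur \cite{MV}. We also use a space-time density estimate of the type in Chen--Perepelitsa \cite{CP} and a localized Kazhikhov formula in the spirit of Jiang \cite{J}. A splitting of times according to the size of the perturbation appears in \cite{ZZ}.

\medskip\noindent\textbf{Notation.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ and $L^\infty$ norms in $x$, and $\int$ for integration in $x$ over the whole domain. The relation $f\ls g$ means $f\le Cg$. In Sections 2 and 3, $C$ may depend on the data. The symbol $\partial$ stands for $(\partial_t,\partial_x)$.

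\medskip
Section 2 contains global existence and a criterion for convergence. Theorems \ref{T1} and \ref{T3} are proved in Section 3, and Theorem \ref{T2} in Section 4.

\section{Global existence and a convergence criterion}

As in \cite{KNZ,LZZ}, we use the standard local theory: a unique strong solution exists for a time bounded below in terms of $\|U_0-U_+\|_{H^1}$, $\inf\rho_0$ and $\inf n_0$. Computations with the transport equations for $\rho_x$ and $n_x$ are justified by mollification, since $u_x,v_x\in L^2_tL^\infty_x$. Because $u_-<0$, particle paths can be traced back to the initial time, and the boundary fluxes in those computations have the favorable sign.

\subsection{Energy identities}

Put $(\rho_1,u_1,p_1)=(\rho,u,p(\rho))$, $(\rho_2,u_2,p_2)=(n,v,An)$, and
\[
D_i=\partial_t+u_i\partial_x,\quad w=v-u,\quad \xi=n_x/n,\quad S_1=\mu u_x,\quad S_2=nv_x,\quad S=S_1+S_2.
\]
A \emph{reference} is a Lipschitz function $\wt U$ with values in a fixed compact subset of $\{\rho,n>0\}$, such that $\wt U-U_+\in L^2$ and $\wt u=\wt v=u_-$ at $x=0$. A tilde denotes evaluation on $\wt U$. Define
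\begin{gather*}
\phi_i=\rho_i-\wt\rho_i,\qquad \psi_i=u_i-\wt u_i,\qquad
H_i=\rho_i\int_{\wt\rho_i}^{\rho_i}\frac{p_i(s)-p_i(\wt\rho_i)}{s^2}\,ds,\\
e_i=\tfrac12\rho_i\psi_i^2+H_i,\qquad e=e_1+e_2,\qquad E=\int e,\qquad B=|u_-|\,e(t,0).
\end{gather*}
Thus $H_2=A(n\ln(n/\wt n)-n+\wt n)$. Let $\pi_i=p_i-\wt p_i-\wt p_i'\phi_i$, so that $\pi_1=(\gamma-1)H_1$ and $\pi_2=0$. We shall repeatedly use
\begin{equation}\label{elem}
|\phi_i|+|p_i-\wt p_i|+\rho_i|\psi_i|\ls e_i+\sqrt{e_i},\qquad \frac{\phi_i^2}{1+\rho_i}\ls e_i.
\end{equation}
We fix $K_0$ so large that $\rho+n\ls e$ where $\rho+n\ge K_0$. If $\widehat e$ is formed with another reference $\widehat U$, then
\begin{equation}\label{cmp}
|\widehat e-e|\ls|\widehat U-\wt U|(e+\sqrt e)+|\widehat U-\wt U|^2.
\end{equation}
The sets $\{\rho\le\wt\rho/2\}$ and $\{|\psi_1|\ge\ve\}$ have measure at most $C_\ve E$. Hence
\begin{equation}\label{sup}
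(\|\psi_1\|_\infty-\ve)_+^2\le C_\ve E\|\psi_{1x}\|^2,\qquad \|\psi_1\|^2\ls E+E^2\|\psi_{1x}\|^2.
\end{equation}

Set
\[
a_i=\wt u_{it}+\wt u_i\wt u_{ix}+\frac{\wt p_{ix}}{\wt\rho_i},\qquad m_i=\frac{\wt\rho_{it}+(\wt\rho_i\wt u_i)_x}{\wt\rho_i}.
\]
The system \eqref{f} gives
\begin{equation}\label{basic}
\begin{aligned}
H_{it}+(u_iH_i)_x&=-(p_i-\wt p_i)\psi_{ix}-\pi_i\wt u_{ix}-\wt p_i'\phi_im_i-\phi_i\psi_i\wt p_{ix}/\wt\rho_i,\\
\rho_iD_i\psi_i&=-(p_i-\wt p_i)_x+\phi_i\wt p_{ix}/\wt\rho_i+S_{ix}-(-1)^inw-\rho_ia_i-\rho_i\psi_i\wt u_{ix}.
\end{aligned}
\end{equation}
Multiply the second line by $\psi_i$ and add it to the first. If $\wt v=\wt u$, summation and integration yield
\begin{equation}\label{E0}
E'+\cD_0+B=\int\wt u_xS-\sum_i\int\big[\wt u_x(\rho_i\psi_i^2+\pi_i)+\rho_i\psi_ia_i+\wt p_i'\phi_im_i\big],
\end{equation}
where $\cD_0=\int(\mu u_x^2+nv_x^2+nw^2)$. In particular,
\begin{equation}\label{crude}
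E'+\tfrac12\cD_0+B\ls\int|\partial\wt U|(e+\sqrt e)+\int\wt u_x^2(1+e).
\end{equation}

Differentiating the mass equations, we obtain
\begin{equation}\label{BD}
D_2(v+\xi)=-A\xi-w,\qquad D_1(u+\xi_1)=-\frac{\rho p'(\rho)}\mu\xi_1+\frac{nw}\rho,\qquad \xi_1:=\frac{\mu\rho_x}{\rho^2}.
\end{equation}
By the first identity, $Y=\int n(\psi_2+\xi)^2$ satisfies
\begin{equation}\label{Y}
Y'+AY\ls E+\cD_0+\int n|\partial\wt v|^2.
\end{equation}
Since $(n-K)_+\le\int_{n>K}n|\xi|$, and $n\ln K\ls H_2$ where $n>K$, we have for large $K$
\begin{equation}\label{nsup}
\|n\|_\infty\le K+C(\ln K)^{-1/2}\big(E(E+Y)\big)^{1/2}.
\end{equation}

A reference is \emph{regular} if it is smooth and $\wt U_t,\wt U_x,\wt U_{xx},\wt w$ are bounded in $L^2\cap L^\infty$ uniformly in time. For such a reference put
\begin{gather*}
d=w-\wt w,\qquad \zeta=\xi-\wt\xi,\qquad q=n-\rho\wt n/\wt\rho,\qquad h=\sqrt{n/\wt n}-1,\\
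R_1=a_1-\frac{\mu\wt u_{xx}+\wt n\wt w}{\wt\rho},\qquad R_2=a_2-\frac{(\wt n\wt v_x)_x}{\wt n}+\wt w,\\
\cD=\int(\mu\psi_{1x}^2+n\psi_{2x}^2+nd^2+n\zeta^2).
\end{gather*}
Note that $h^2\ls e_2$ and $h_x^2=n\zeta^2/(4\wt n)$. The momentum equations become
\begin{align}
\rho D_1\psi_1&=\Sigma_x+G,\qquad \Sigma:=\mu\psi_{1x}-(p-\wt p),\label{mom1}\\
nD_2\psi_2&=(n\psi_{2x})_x+n\big[(\wt v_x-A)\zeta-d-\wt v_x\psi_2-R_2\big],\label{mom2}
\end{align}
where
\[
G=nd+\wt wq+\phi_1(\wt p_x-\mu\wt u_{xx})/\wt\rho-\rho\wt u_x\psi_1-\rho R_1.
\]
The local energy identities are
\begin{align}
&e_{1t}+\big[ue_1+(p-\wt p)\psi_1-\mu\psi_1\psi_{1x}\big]_x+\mu\psi_{1x}^2\notag\\
&\qquad=\psi_1(nd+\wt wq)-\wt u_x(\rho\psi_1^2+\pi_1)-\mu\wt u_{xx}\phi_1\psi_1/\wt\rho-\rho\psi_1R_1-\wt p'\phi_1m_1,\label{e1}\\
&e_{2t}+\big[ve_2+A\phi_2\psi_2-n\psi_2\psi_{2x}\big]_x+n\psi_{2x}^2\notag\\
&\qquad=-n\psi_2d-\wt v_xn\psi_2^2+\wt v_xn\zeta\psi_2-n\psi_2R_2-A\phi_2m_2.\label{e2}
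\end{align}
Differentiating $D_2\ln(n/\wt n)=-\psi_{2x}-\wt\xi\psi_2-m_2$ and using \eqref{mom2} gives
\[
D_2(\psi_2+\zeta)=-A\zeta-d-(\wt v_x+\wt\xi_x)\psi_2-R_2-m_{2x}.
\]
We multiply this by $n(\psi_2+\zeta)$ and subtract \eqref{mom2} multiplied by $\psi_2$. For $I=\int n(\frac12\zeta^2+\psi_2\zeta)$ the result is
\begin{equation}\label{I}
I'+\frac A2\int n\zeta^2\le C\int n(\psi_{2x}^2+d^2)+C\int n\big[(\wt v_x^2+|\wt\xi_x|)\psi_2^2+R_2^2+m_{2x}^2+|m_{2x}\psi_2|\big].
\end{equation}
For small $\eta>0$, the sum $E+\eta I$ is comparable to $E+\eta\int n\zeta^2$. Finally, set
\[
g(t)=\|\psi_{1x}\|+\sup_x\int_x^{x+1}|G|+\|\wt\rho_x\psi_1\|_\infty+\|m_1\|_\infty.
\]

\subsection{Pointwise bounds and convergence}

\begin{prop}\label{Pglobal}
For every $u_-<0$ and all admissible data, there is a unique global strong solution.
\end{prop}

\begin{prop}\label{Pconv}
Suppose that, for a regular reference on $[t_0,\infty)$,
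\begin{equation}\label{crit}
\sup_{t\ge t_0}\Big(E+\int n\zeta^2\Big)+\int_{t_0}^\infty(\cD+g^2)\,dt<\infty.
\end{equation}
Then $\rho$ and $n$ are bounded above and away from zero, and $\|U-\wt U\|_\infty\to0$.
\end{prop}

Both statements rest on the next two lemmas, in which the reference is regular and $T\le\infty$.

\begin{lem}\label{Lrho}
If $E$ is bounded on $[t_0,T)$ and $g\in L^2(t_0,T)$, then $\ln\rho$ is bounded there. If moreover $T=\infty$ and $\|\psi_1\|_\infty\to0$, then $\|\phi_1\|_\infty\to0$.
\end{lem}

\begin{proof}
Let $X'=u(t,X)$ and $\ell\ge1$. On $J=[X,X+\ell]$ put $\theta=1-(x-X)/\ell$ and $\Psi=\int_J\theta\rho\psi_1$. We have
\[
\Sigma(X)=\frac1\ell\int_J\Sigma-\int_J\theta\Sigma_x,\qquad
\Psi'=\int_J\theta\rho D_1\psi_1-\frac1\ell\int_J(u-u(X))\rho\psi_1.
\]
Also $D_1\ln(\rho/\wt\rho)=-\psi_{1x}-\psi_1\wt\rho_x/\wt\rho-m_1$. By \eqref{mom1}, the function $y=\mu\ln(\rho/\wt\rho)(t,X)-\Psi$ therefore satisfies
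\[
y'+(p-\wt p)(X)=\frac1\ell\int_J\big[(u-u(X))\rho\psi_1-\Sigma\big]-\int_J\theta G-\mu\Big(\frac{\psi_1\wt\rho_x}{\wt\rho}+m_1\Big)(X).
\]
Now $|u-u(X)|\le C+\sqrt\ell\|\psi_{1x}\|$ on $J$, and $\int_J(\rho|\psi_1|+|p-\wt p|)\ls\sqrt\ell$ by \eqref{elem}. Thus
\begin{equation}\label{ode}
|y'+(p-\wt p)(X)|\le C\ell^{-1/2}+C_\ell g,\qquad |\Psi|\le C_\ell\min\{1,\|\psi_1\|_\infty\}.
\end{equation}
There is $c_1>0$ such that $|p-\wt p|\ge c_1$ whenever $|\ln(\rho/\wt\rho)|\ge1$. Fix $\ell$ with $C\ell^{-1/2}\le c_1/2$. When $|y|\ge\mu+C_\ell$, we get $|y|'\le-c_1/2+C_\ell g\ls g^2$. This bounds $\ln\rho$.

It follows that $p-\wt p=\beta(y+\Psi)$ along the path, with $\beta$ between two positive constants independent of $\ell$. Solving \eqref{ode} gives $\limsup_{t\to\infty}\|\phi_1\|_\infty\ls\ell^{-1/2}$ if $\|\psi_1\|_\infty\to0$. Now let $\ell\to\infty$.
\end{proof}

\begin{lem}\label{LH1}
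If $\ln\rho$, $\ln n$, $E$ and $\|\xi\|$ are bounded on $[t_0,T)$, then $\|\rho_x\|$ is bounded, and $\psi=(\psi_1,\psi_2)$ satisfies
\[
\frac d{dt}\|\psi_x\|^2+C^{-1}\|\psi_{xx}\|^2\le C.
\]
\end{lem}

\begin{proof}
The norms $\|\psi\|$, $\|w\|$ and $\|D_1\wt u\|$ are bounded. By \eqref{BD}, $Y_1=\int\rho(\psi_1+\xi_1)^2$ satisfies $Y_1'+C^{-1}Y_1\le C$, which bounds $\|\rho_x\|$. Consequently
\[
\|\psi_{1t}-\mu\rho^{-1}\psi_{1xx}\|+\|\psi_{2t}-\psi_{2xx}\|\ls1+\|\psi_x\|+\|\psi_x\|_\infty.
\]
Test with $-\psi_{xx}$, and use $\|\psi_x\|_\infty^2\le2\|\psi_x\|\|\psi_{xx}\|$ and $\|\psi_x\|^2\le\|\psi\|\|\psi_{xx}\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pglobal}]
Work on a finite interval of existence. Take $\wt\rho=\rho_+$, $\wt n=n_+$, and a fixed smooth $\wt u=\wt v$ equal to $u_+$ for $x\ge1$. By \eqref{crude}, \eqref{Y} and \eqref{nsup}, the quantities $E$, $\int\cD_0\,dt$, $Y$ and $n$ are bounded. Since $g\ls1+\sqrt{\cD_0}$, Lemma \ref{Lrho} bounds $\ln\rho$.

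Put $z=v+\xi$ and $f=-Az+(A-1)v+u$. Then
\[
D_2z=f,\qquad nD_2v-(nv_x)_x=nf,\qquad z(0)\in L^\infty.
\]
Integrate the first equation along paths and apply the maximum principle to the second. This gives
\[
\|(z,v)(t)\|_\infty\ls1+\int_0^t\big(\|(z,v)\|_\infty+\|u\|_\infty\big)\,d\tau.
\]
By \eqref{sup} and Gronwall's inequality, $\xi=(\ln n)_x$ is bounded. Since $E$ is bounded, every sufficiently long interval contains a point where $n\ge n_+/2$. So $n$ is bounded away from zero. Lemma \ref{LH1} now bounds the $H^1$ norm, and the solution can be continued.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pconv}]
The function $h$ is bounded in $H^1$, and $\int\|h\|_\infty^4\,dt\ls\int\cD\,dt<\infty$. Averaging the equation for $n$ over a length $\ell\le1$ gives
\[
\|n(t)-n(t')\|_\infty\ls\ell^{1/2}+\ell^{-2}|t-t'|.
\]
Hence $\|h\|_\infty$ is uniformly continuous in $t$, and it tends to zero. In particular $\ln n$ is bounded. Lemma \ref{Lrho} bounds $\ln\rho$. By Lemma \ref{LH1}, the integrable function $\|\psi_x\|^2$ has derivative bounded above, so it tends to zero. Thus $\|\psi\|_\infty\to0$, and Lemma \ref{Lrho} gives $\|\phi_1\|_\infty\to0$.
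\end{proof}

\section{Global stability of rarefaction waves}

If $u_-=u_+$, take $\wt U=U_+$. Then \eqref{e1}--\eqref{I} give \eqref{crit} at once. We therefore assume $0<\lambda_-<\lambda_+$. Put $\lambda_0=\frac12\min\{\lambda_-,\lambda_+-\lambda_-\}$, and fix $t_0\ge2$ with $\sqrt{t_0}\le\lambda_0t_0$.

Let $\vartheta$ be the convolution of $\max\{s,0\}$ with an even smooth probability density supported in $[-1,1]$. For $1\le L\le\lambda_0t$, with $L$ constant or $L=\sqrt t$, define
\[
\wt\lambda=\lambda_-+\frac Lt\Big[\vartheta\Big(\frac{x-\lambda_-t}L\Big)-\vartheta\Big(\frac{x-\lambda_+t}L\Big)\Big],\qquad U^L=\mathcal U(\wt\lambda).
\]
This function equals $U^r$ outside the two corner zones $\Gamma=\bigcup_\pm\{|x-\lambda_\pm t|\le L\}$. Its derivatives vanish for $x\ge2\lambda_+t$. Direct differentiation gives
\begin{equation}\label{prof}
\begin{gathered}
\wt\lambda_x\ge0,\qquad |\partial U^L|\ls t^{-1},\qquad |U^L-U^r|\ls Lt^{-1}\mathbf 1_\Gamma,\\
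|\partial_x^j(\wt\lambda_t+\wt\lambda\wt\lambda_x)|\ls L^{1-j}t^{-2}\mathbf 1_\Gamma\quad(j=0,1),\\
|\partial U^L_x|+|U^L_{xxx}|\ls(tL)^{-1}\mathbf 1_\Gamma+t^{-2}.
\end{gathered}
\end{equation}
With $c=c(\wt\rho)$, put
\[
b=c-A/c,\qquad \varpi=b\,\wt u_x.
\]
We have $\wt\rho_x/\wt\rho=\wt u_x/c$ and $\wt p'+kA=(1+k)c^2$. So the reference $U^L$ satisfies
\begin{equation}\label{res}
|a_1-k\varpi|+|a_2+\varpi|+|m_1|+|m_2|\ls Lt^{-2}\mathbf 1_\Gamma.
\end{equation}

\subsection{Sublinear growth of the relative energy}

Let $E^r$ be the energy relative to $U^r$, and set
\[
N(T)=1+\sup_{t_0\le t\le T}\Big(E^r(t)+\int_{t_0}^t(\cD_0+B)\,d\tau\Big).
\]
The quantities $\cD_0$ and $B$ are the same for all references used in this subsection.

\begin{prop}\label{Pgrowth}
We have $N(T)\ls T^{1/3}$ and $\|n(T)\|_\infty\ls T^{1/3}$ for $T\ge t_0$.
\end{prop}

We begin with a linear bound. On $[t_0,T]$ use the time-independent reference $U^r(x/T)$. Then $E(t_0)\ls T$, and the right side of \eqref{crude} is at most $C(1+E/T)$. Gronwall's inequality and \eqref{cmp} give $N(T)\ls T$. For large $T$ we write
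\begin{equation}\label{N}
\cN=N(2T)+T^{1/3},\qquad\text{so that}\qquad T^{1/3}\le\cN\ls T.
\end{equation}
By \eqref{Y} with the reference $U^r$, we have $Y\ls\cN$ on $[t_0,2T]$. Taking $K=\sqrt{\cN}$ in \eqref{nsup}, we obtain
\begin{equation}\label{nlog}
\|n(t)\|_\infty\ls\cN(\ln\cN)^{-1/2},\qquad t_0\le t\le2T.
\end{equation}

\begin{lem}\label{Lint}
Let $\cM=\rho+n$. For each fixed $\Lambda\ge1$,
\[
\int_{t_0}^{2T}\!\!\int_0^{\Lambda T}\cM^2\,\mathbf 1_{\{\cM>K_0\}}\,dx\,dt\le C_\Lambda T\cN.
\]
\end{lem}

\begin{proof}
Put $J=\rho u+nv$, $P=p+An$ and $\Pi=\rho u^2+nv^2+P$. Let $[f]$ denote $f$ minus its value on $U^r$, and take $U^r$ as the reference. Since $U^r$ solves the Euler equations of the mixture,
\[
[\cM]_t+[J]_x=0,\qquad [J]_t+([\Pi]-S)_x=0.
\]
An algebraic computation gives
\begin{equation}\label{alg}
[\cM][\Pi]-[J]^2=[\cM][P]+\rho nw^2-\wt{\cM}(\rho\psi_1^2+n\psi_2^2)\ge C^{-1}[\cM]^2-Ce.
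\end{equation}
Here we used $P\ge C^{-1}\cM-C$ for large $\cM$, and \eqref{elem} for bounded $\cM$.

Let $\Phi=\int_0^x[\cM]$. Take a cutoff $\chi$ equal to $1$ on $[0,\Lambda T]$, vanishing beyond $2\Lambda T$, with $|\chi'|\ls1/T$. Then
\begin{align*}
\int\chi\big([\cM][\Pi]-[J]^2\big)={}&\frac d{dt}\int\chi\Phi[J]-[J](t,0)\int\chi[J]\\
&+\int\chi[\cM]S-\int\chi'\Phi([\Pi]-S).
\end{align*}
By \eqref{elem} and \eqref{N}, the $L^1(0,2\Lambda T)$ norms of $[\cM]$, $[J]$ and $[\Pi]$ are $O(\sqrt{T\cN})$. The same bound holds for $|\Phi|$ on that interval. It also holds for $\int|[J](t,0)|\,dt$, because $|[J](t,0)|\ls B+\sqrt B$. Moreover $\int_0^{2\Lambda T}|S|\ls\sqrt{T\cD_0}$.

After integration in time, the first, second and fourth terms on the right are therefore $O(T\cN)$. Put $\mathcal X=\iint\chi[\cM]^2$. By \eqref{nlog}, the third term is at most
\[
C\mathcal X^{1/2}(1+\sup n)^{1/2}\cN^{1/2}\ls\cN\mathcal X^{1/2}.
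\]
Thus \eqref{alg} gives $\mathcal X\ls T\cN+\cN^2\ls T\cN$, and the lemma follows.
\end{proof}

We now define the accumulated slip. Let $s$ solve $D_1s=0$ with $s=n/\rho$ at $t=t_0$. Then $s$ is bounded and $\int\rho(s-k)^2\le C$. Since $s\rho$ solves the first mass equation, there is a function $Z$ with
\[
Z_x=n-s\rho,\qquad Z_t=-(nv-s\rho u),\qquad Z(t_0,\cdot)=0.
\]
For any reference with $\wt v=\wt u$ we have the two key identities
\begin{equation}\label{Z}
D_1Z=-nw,\qquad n\psi_2-k\rho\psi_1=-(Z_t+\wt uZ_x)+(s-k)\rho\psi_1.
\end{equation}

\begin{lem}\label{LZ}
Put $\cB=T^{1/2}\cN^{3/2}(\ln\cN)^{-1/4}$. For $t_0\le t\le2T$ and measurable $\Omega\subset[0,4\lambda_+T]$,
\[
\int_\Omega|Z(t,x)|\,dx\ls(|\Omega|T\cN)^{1/2}+\cB+\cN\big((T\cN)^{1/3}+\cB^{1/2}\big).
\]
\end{lem}

\begin{proof}
Label the fluid particles by
\[
y(t,x)=\int_0^x\rho+|u_-|\int_{t_0}^t\rho(\tau,0)\,d\tau,\qquad dy=\rho\,dx-\rho u\,dt.
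\]
By \eqref{N}, points with $x\le4\lambda_+T$ and $t\le2T$ have labels $y\le C_1T$. Conversely, $y\ge\int_0^x\rho\ge C^{-1}x-C\cN$. So particles with $y\le(C_1+1)T$ stay in $x\le\Lambda T$ until they exit, for a fixed $\Lambda$.

Regard $Z$ as a function of $(t,y)$, frozen after the particle exits. Integrate $D_1Z=-nw$ along paths, and write $Z=Z_g+Z_b$ according to whether $\cM\le K_0$ or $\cM>K_0$ in the integrand. Minkowski's inequality gives
\begin{equation}\label{Zg}
\|Z_g(t)\|_{L^2(dy)}\ls\int_{t_0}^t\sqrt{\cD_0}\,d\tau\ls(T\cN)^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{nlog} and Lemma \ref{Lint},
\begin{equation}\label{Zb}
\int_0^{(C_1+1)T}|Z_b|\,dy\le\int_{t_0}^{2T}\!\!\int_0^{\Lambda T}\rho n|w|\mathbf 1_{\{\cM>K_0\}}\ls\cN^{1/2}(\sup n)^{1/2}(T\cN)^{1/2}\ls\cB.
\end{equation}

Next we bound $Z$ pointwise. Follow the curve that runs along the boundary from $(t_0,0)$ to $(t,0)$, and then along the line of time $t$. On this curve
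\[
dZ+s\,dy=n\,dx-nv\,dt\ge0.
\]
Hence $Z(t,y)+C_2y$ is nondecreasing in $y$, where $C_2=\sup s$, and it vanishes at $y=0$.

Suppose that $|Z(t,y_0)|=z$ for some $y_0\le C_1T$. Then $|Z|\ge z/2$ on an interval of length $j=\min\{z/(2C_2),T\}$ adjacent to $y_0$. If $Z(t,y_0)>0$, take the interval on the right. Otherwise $y_0\ge z/C_2$, and we take the interval on the left. By \eqref{Zg} and \eqref{Zb},
\[
zj\ls(jT\cN)^{1/2}+\cB.
\]
For either value of $j$, this and \eqref{N} imply $z\ls(T\cN)^{1/3}+\cB^{1/2}$.

Finally, split $\Omega$ according to whether $\rho\ge\frac12\min\rho^r$. Where this holds, $dx\ls dy$, and we use \eqref{Zg} and \eqref{Zb}. The remaining set has measure $O(\cN)$, and there we use the pointwise bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pgrowth}]
Fix a small $\ve>0$. On $[T,2T]$ use the reference $U^L$ with the constant width
\[
L=\ve\,\cN^{1/3}T^{2/3}.
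\]
By \eqref{N}, $L\ls\ve T$, so this choice is allowed when $T$ is large. Below, $C$ is independent of $\ve$, and $o(\cdot)$ refers to $T\to\infty$ with $\ve$ fixed.

By \eqref{cmp} and \eqref{prof}, the energies $E$ and $E^r$ differ by at most
\[
C\big(L^{3/2}T^{-1}\cN^{1/2}+LT^{-1}\cN+L^3T^{-2}\big)\le C\ve\cN.
\]
The same bound holds for the time integral of the errors that \eqref{res} produces in \eqref{E0}. The terms $-\wt u_x(\rho_i\psi_i^2+\pi_i)$ are nonpositive, and $\iint|\wt u_xS|\ls\cN^{1/2}$. Consequently
\begin{equation}\label{rec0}
N(2T)\le N(T)+C\ve\cN+C\cN^{1/2}+\sup_{T\le t\le2T}\Big|\int_T^t\!\!\int\varpi(n\psi_2-k\rho\psi_1)\Big|.
\end{equation}
Insert \eqref{Z}. The term with $s-k$ is $O(\cN^{1/2})$. The other term is
\[
-\Big[\int\varpi Z\Big]_T^t+\int_T^t\!\!\int\big(\varpi_t+(\wt u\varpi)_x\big)Z.
\]
By \eqref{prof} and Lemma \ref{LZ}, its absolute value is at most
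\begin{align*}
&C\sup_{T\le t\le2T}\Big(\frac1T\int_0^{4\lambda_+T}|Z|+\frac1L\int_\Gamma|Z|\Big)\\
&\qquad\ls\Big(\frac{T\cN}L\Big)^{1/2}+\frac{\cB}L+\cN\,\frac{(T\cN)^{1/3}+\cB^{1/2}}L.
\end{align*}
Each of these terms is $o(\cN)$. Indeed, by \eqref{N},
\begin{gather*}
\frac1{\cN}\Big(\frac{T\cN}L\Big)^{1/2}\le\ve^{-1/2}T^{-1/18},\qquad \frac{(T\cN)^{1/3}}L=\ve^{-1}T^{-1/3},\\
\frac{\cB}{\cN L}=\frac{(\cN/T)^{1/6}}{\ve(\ln\cN)^{1/4}}=o(1),\qquad
\frac{\cB}{L^2}=\frac{(\cN/T)^{5/6}}{\ve^2(\ln\cN)^{1/4}}=o(1).
\end{gather*}
Thus \eqref{rec0} gives
\[
N(2T)\le N(T)+C\ve\big(N(2T)+T^{1/3}\big)\qquad\text{for }T\ge T_\ve.
\]
Choose $\ve$ with $1<(1-C\ve)^{-1}<2^{1/3}$ and iterate. This proves $N(T)\ls T^{1/3}$. The bound for $n$ follows from \eqref{nlog}.
\end{proof}

\subsection{Uniform bound of the relative energy}

We now take $(\wt\rho,\wt u,\wt n)$ from $U^{\sqrt t}$ and put $\wt v=\wt u+\varpi$. This reference is regular, and $\wt w=\varpi$. Set
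\[
\sigma=t^{-3/2}\mathbf 1_\Gamma+t^{-2}\mathbf 1_{\{x\le2\lambda_+t\}},\qquad\text{so that}\quad\|\sigma\|_\infty\ls t^{-3/2},\quad\|\sigma\|\ls t^{-5/4}.
\]
By \eqref{prof} and \eqref{res},
\begin{equation}\label{sig}
|R_i|+|m_i|+|m_{2x}|+|\wt U_{xx}|+|\wt U_x|^2+|\varpi_x|\ls\sigma.
\end{equation}
By Proposition \ref{Pgrowth} and \eqref{cmp}, we have $E+\|n\|_\infty\ls t^{1/3}$.

\begin{prop}\label{Pbound}
This reference satisfies \eqref{crit}.
\end{prop}

We shall use the weight $\omega=\exp(K\wt u)$. It leads to the expression
\[
\mathcal G=K\big[ce-\psi_1(e_1+p-\wt p)-\psi_2(e_2+A\phi_2)\big]+\rho\psi_1^2+n\psi_2^2+\pi_1-bq\psi_1.
\]
The following cancellation is important near $n=0$:
\begin{equation}\label{canc}
\psi_2(e_2+A\phi_2)=\tfrac12n\psi_2^3+An\psi_2\ln(n/\wt n).
\end{equation}
We also note that $n\ln^2(n/\wt n)\ls H_2\ln(2+n)$. Put $\Theta(z)=(|z|-1)_+^3$.

\begin{lem}\label{LG}
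There are $K>0$ and $\ve_1\in(0,\frac12]$ such that
\begin{align*}
\mathcal G&\ge-C\ln(2+n)\,nd^2-Cn\Theta(\psi_2)&&\text{if }|\psi_1|\le\ve_1,\\
|\mathcal G|&\ls\big(\ln(2+n)+|\psi_1|\big)e+n\Theta(\psi_2)&&\text{in all cases.}
\end{align*}
\end{lem}

\begin{proof}
Let $\mathcal G^0$ and $e^0$ be the values obtained by replacing $\psi_2$ with $\psi_1$. Put $\chi_i=c\phi_i/\wt\rho_i-\psi_1$. Then $q=\wt n(\chi_2-\chi_1)/c$ and $\sum\wt\rho_i\wt p_i'=(\wt\rho+\wt n)c^2$. So the quadratic part of $\mathcal G^0$ in $(\phi_1,\phi_2,\psi_1)$ is
\[
\frac K{2c}\sum_i\wt\rho_i\wt p_i'\chi_i^2+(\wt\rho+\wt n)\psi_1^2+\frac12\wt p''\phi_1^2-\frac{b\wt n}c(\chi_2-\chi_1)\psi_1.
\]
Fix $K$ so large that this form is positive definite, uniformly along the wave. Then $\mathcal G^0\ge C^{-1}e^0$ when $|\phi_1|$, $|\phi_2|$ and $|\psi_1|$ are at most some $\ve_2>0$.

If instead $\max|\phi_i|>\ve_2$, then $\sqrt{e^0}\ls e^0$, and \eqref{elem} gives $\mathcal G^0\ge(Kc-C|\psi_1|)e^0$. Hence, for small $\ve_1$, the bound $\mathcal G^0\ge C^{-1}e^0$ holds for all densities whenever $|\psi_1|\le\ve_1$. For such $\psi_1$, \eqref{canc} gives
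\begin{align*}
|\mathcal G-\mathcal G^0|&\ls n|d|\big(|\psi_1|+|d|+d^2+|\ln(n/\wt n)|\big)\\
&\ls nd^2+n\Theta(\psi_2)+\big(nd^2\,e^0\ln(2+n)\big)^{1/2}.
\end{align*}
Young's inequality proves the first assertion.

The second follows from \eqref{elem}, \eqref{canc} and $\sqrt e\,|\psi_1|\ls(1+|\psi_1|)e$. To see this last bound, note that $|\psi_1|\ls\sqrt e$ if $\rho\ge\wt\rho/2$, while $\sqrt e\ls e$ otherwise.
\end{proof}

By \eqref{sup},
\begin{equation}\label{bad}
1+\|\psi_1\|_\infty\ls E\cD\qquad\text{at times when }\|\psi_1\|_\infty>\ve_1.
\end{equation}

\begin{lem}\label{LV}
For large $t$, the function $V=\int n\Theta(\psi_2)$ satisfies $V'+2V\ls(1+E^2)\cD$.
\end{lem}

\begin{proof}
Multiply \eqref{mom2} by $\Theta'(\psi_2)$. Integrate by parts in the viscous term and in the term containing $n\zeta=\wt n(n/\wt n)_x$. This gives
\[
V'+\int n\Theta''\psi_{2x}^2+\int n\Theta'\psi_2\le C\int n\Theta''|\psi_{2x}|+\int n|\Theta'\psi_1|+\frac Ct\int n|\Theta'|(1+|\psi_2|).
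\]
On $|z|>1$ we have $\Theta''+|\Theta'|\ls z^2$ and $z\Theta'\ge3\Theta$. Thus, for large $t$,
\[
V'+2V\ls(1+\|\psi_1\|_\infty)\int_{|\psi_2|>1}n\psi_2^2.
\]
If $\|\psi_1\|_\infty\le\ve_1$, then $|\psi_2|\le2|d|$ in the integral, and the right side is $O(\cD)$. Otherwise it is $O(E^2\cD)$ by \eqref{bad}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pbound}]
We have $\omega_x=K\omega\wt u_x$, $\omega_t+(\wt u+c)\omega_x=O(\sigma)$, and $C^{-1}\le\omega\le C$. Multiply the sum of \eqref{e1} and \eqref{e2} by $\omega$ and integrate. Using \eqref{sig}, we obtain
\[
\frac d{dt}\int\omega e+\int\omega(\mu\psi_{1x}^2+n\psi_{2x}^2+nd^2)\le-\int\omega\wt u_x\mathcal G+\mathcal R,
\]
where
\[
\mathcal R\ls\int\sigma(e+\sqrt e+\psi_1^2)+\frac1t\int\big(|\psi_1\psi_{1x}|+n|\psi_2\psi_{2x}|+n|\psi_2\zeta|\big).
\]
By \eqref{sup}, for any $\ve>0$,
\[
\mathcal R\le\ve\cD+C_\ve\big(t^{-5/4}E^{1/2}+t^{-3/2}E+t^{-3/2}E^2\cD\big).
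\]
Recall that $0\le\wt u_x\ls1/t$ and $\ln(2+n)\ls\ln t$. Apply the first bound of Lemma \ref{LG} at times when $\|\psi_1\|_\infty\le\ve_1$. At other times apply the second bound together with \eqref{bad}. In both cases
\[
-\int\omega\wt u_x\mathcal G\ls\frac{\ln t}t(1+E^2)\cD+\frac Vt.
\]
The last integral in \eqref{I} is $O(t^{-5/2}+t^{-5/4}E^{1/2}+t^{-3/2}E)$.

Put $\mathcal L=\int\omega e+\eta I+C_1V/t$. Choose first $\eta$ small, then $\ve$ small and $C_1$ large. By Lemma \ref{LV} and $E\ls t^{1/3}$, for large $t$,
\[
\mathcal L'+C^{-1}\cD\ls t^{-1/3}(\ln t)\,\cD+t^{-13/12}.
\]
The first term on the right is absorbed for large $t$, and the second is integrable. Since $\mathcal L$ controls $E+\int n\zeta^2$, this quantity is bounded and $\cD\in L^1(t_0,\infty)$. Finally, the boundedness of $E$ and \eqref{sup} give $g\ls\sqrt{\cD}+1/t$, so $g\in L^2(t_0,\infty)$.
\end{proof}

Since $\wt U-U^r$ tends to zero in $L^2\cap L^\infty$, Theorem \ref{T1} follows from Propositions \ref{Pglobal}, \ref{Pconv} and \ref{Pbound}.

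\subsection{The Cauchy problem}

\begin{proof}[Proof of Theorem \ref{T3}]
Section 2 applies on $\mathbb R$, with references having the far fields $U_\pm$ and with $B=0$. The intermediate state of the Riemann solution has positive density, because $c$ is bounded below. Let $u_m$ be its velocity. The two fans are separated by a distance proportional to $t$, and we smooth each of them as above. Only three points in the proof change.

\emph{The backward fan.} Its formulas follow from those of the forward fan under the reflection $(x,u,v)\mapsto(-x,-u,-v)$, which preserves \eqref{f}. In particular $\wt u_x\ge0$ and $\varpi=-b\wt u_x$ there. We take $\omega=\exp(K|\wt u-u_m|)$, which is smooth because $\wt u=u_m$ between the fans. Lemma \ref{LG} then applies in each fan.

\emph{Lemma \ref{Lint}.} Use an even cutoff, and define $\Phi$ by $\Phi_x=[\cM]$, $\Phi_t=-[J]$ and $\Phi(t_0,0)=0$. The boundary term disappears. On $|x|\le2\Lambda T$, the oscillation of $\Phi$ is $O(\sqrt{T\cN})$, and its mean changes at the rate $O(T^{-1}\sqrt{T\cN})$. So $|\Phi|\ls\sqrt{T\cN}$, as before.

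\emph{Lemma \ref{LZ}.} Define $y$ by $dy=\rho\,dx-\rho u\,dt$ and $y(t_0,0)=0$. The same averaging argument gives $|y(t,0)|\ls T$. Hence
\[
C^{-1}|x|-CT\le|y|\le C(|x|+T).
\]
The labels fill $\mathbb R$, so the interval adjacent to $y_0$ is available on either side. The lemma follows for $\Omega\subset[-CT,CT]$.

The proofs of Propositions \ref{Pgrowth} and \ref{Pbound} are otherwise unchanged, and Proposition \ref{Pconv} gives the convergence.
\end{proof}

\section{Global stability of supersonic steady-states}

In this section $u_+<0$ and $M_+>1$. Unless stated otherwise, constants are independent of $\delta$ and of the data.

\subsection{Existence of the steady-state}

\begin{lem}\label{Lex}
For small $\delta$ there is a steady-state such that, for some $c_0>0$,
\[
|\partial_x^j(\wt U-U_+)|\ls\delta\exp(-c_0x),\qquad 0\le j\le3.
\]
\end{lem}

\begin{proof}
Substitute $\wt\rho=\rho_+u_+/\wt u$ and $\wt n=n_+u_+/\wt v$. The momentum equations become a first-order system for $(\wt u,\wt v,\wt u',\wt v')$. Its linearization at $(u_+,u_+,0,0)$ is
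\begin{equation}\label{lin}
b_1\bar u'=\mu\bar u''+n_+(\bar v-\bar u),\qquad b_2\bar v'=n_+\bar v''-n_+(\bar v-\bar u),
\end{equation}
where $b_i=\rho_{i+}(u_+^2-p_i'(\rho_{i+}))/u_+$. Since $M_+>1$, we have $b_1+b_2<0$. The characteristic polynomial is
\[
f(z)=(\mu z^2-b_1z-n_+)(n_+z^2-b_2z-n_+)-n_+^2.
\]
It satisfies $f(0)=0$ and $f'(0)=n_+(b_1+b_2)<0$, and it is negative at the negative root of the first factor. So its roots are zero, one positive number and two distinct negative numbers. The stable manifold is therefore two-dimensional.

A decaying solution of \eqref{lin} with $\bar u(0)=\bar v(0)=0$ satisfies
\[
\int\big[\mu(\bar u')^2+n_+(\bar v')^2+n_+(\bar v-\bar u)^2\big]=0,
\]
and so it vanishes. Thus $(\wt u,\wt v)$ are local coordinates on the stable manifold. The orbit through the point with coordinates $(u_-,u_-)$ is the required solution.
\end{proof}

\subsection{Estimates for large perturbations}

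We take this steady-state as the reference, so that $R_i=m_i=0$. Put $W=(1+x)^{-2}$ and
\begin{gather*}
\cD_b=\cD+B,\qquad e_*=\rho\psi_1^2+\frac{\phi_1^2}{1+\rho}+\pi_1,\\
Q_1=\int|W'|e_*,\qquad Q_2=\int|W'|n\psi_2^2.
\end{gather*}

\begin{prop}\label{Psteady}
There is $\delta_0>0$ such that, for $\delta\le\delta_0$ and all admissible data,
\[
\sup_{t\ge0}\Big(E+\int n\zeta^2\Big)+\int_0^\infty(\cD_b+Q_1+Q_2)\,dt\ls1+\Big(E+\int n\zeta^2\Big)\Big|_{t=0}.
\]
\end{prop}

Since $\psi_1(t,0)=0$ and $h(t,0)^2\ls B$, we have
\begin{equation}\label{poin}
\psi_1^2\ls x\cD,\qquad \int|W'|(\psi_1^2+h^2)\ls\cD_b,\qquad \int|W'|n\psi_1^2\ls Q_2+\cD.
\end{equation}
Also
\[
|\phi_1\psi_1|+|q\psi_1|\ls e_*+h^2+(1+n)\psi_1^2.
\]
For a small fixed $\eta$ and small $\delta$, the relations \eqref{e1}--\eqref{I} therefore give
\begin{equation}\label{main}
(E+\eta I)'+C^{-1}\cD_b\ls\delta(Q_1+Q_2).
\end{equation}
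It remains to control $Q_1$ and $Q_2$ linearly by $\cD_b$.

\begin{lem}\label{LQ2}
There is a functional $\mathcal V$ with $|\mathcal V|\ls E$ and $\mathcal V'+C^{-1}Q_2\ls\cD_b$.
\end{lem}

\begin{proof}
Let $F$ be smooth and odd, with $F=0$ on $[-1,1]$ and $F(z)=z$ for $|z|\ge2$. Put $\mathcal V=\int WnF(\psi_2)$. No boundary terms arise, and \eqref{mom2} gives
\[
\mathcal V'+\int|W'|nvF=-\int n\psi_{2x}\big(WF'(\psi_2)\big)_x+\int WnF'\big[(\wt v_x-A)\zeta-d-\wt v_x\psi_2\big].
\]
We have $vF(\psi_2)\ge\frac12\psi_2^2-C\min\{\psi_2^2,1\}$ and $W^2\ls|W'|$. The derivatives $F'$ and $F''$ are bounded, and $F'=0$ on $[-1,1]$. Hence
\[
\mathcal V'+\tfrac12Q_2\ls\cD+\delta Q_2+\int|W'|\,n\min\{\psi_2^2,1\}.
\]
Distinguishing the cases $n\le4\wt n$ and $n>4\wt n$, we see that
\[
n\min\{\psi_2^2,1\}\ls nd^2+\psi_1^2+h^2.
\]
The lemma now follows from \eqref{poin}.
\end{proof}

\begin{lem}\label{LQ1}
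There is a locally absolutely continuous functional $\mathcal A$ with $|\mathcal A|\ls1+E$ and
\[
\mathcal A'+C^{-1}Q_1\ls\cD_b+Q_2.
\]
\end{lem}

\begin{proof}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $0<r\le\infty$ put
\[
\chi_r=\chi(x/r),\qquad \tau_r=-W\partial_x\chi_r\ge0,\qquad \nu=\frac1{r(1+r)}.
\]
Let $j=\rho u-\wt\rho\wt u$, so that $|j|\ls1+e_1$. For a small constant $\kappa>0$ define
\[
\mathcal A_r=-\int W\chi_re_1+\kappa\int W(1-\chi_r)j-\ln\Big(1+\frac1r\Big),\qquad \mathcal A=\max_{0<r\le\infty}\mathcal A_r.
\]
The maximum is attained, since $\mathcal A_r$ is continuous on $(0,\infty]$ and tends to $-\infty$ as $r\to0$. Clearly $|\mathcal A|\ls1+E$.

For a strong solution, $We_1$ and $Wj$ are absolutely continuous in time with values in $L^1$. So $\mathcal A$ is locally absolutely continuous. For almost every $t$ and any maximizer $r$ at that time, we have $\mathcal A'=\partial_t\mathcal A_r$, because $\mathcal A-\mathcal A_r\ge0$ vanishes at $t$. Fix such $t$ and $r$. In Steps 1--3 the constants do not depend on the small parameter $\kappa$.

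\smallskip
\emph{Step 1. Bounds at the maximizer.} For small $\kappa$,
\[
\tfrac12e_1-C\kappa\le e_1+\kappa j\le\tfrac32e_1+C\kappa.
\]
If $r<\infty$, the equation $\partial_r\mathcal A_r=0$ reads
\[
\int\frac xr\,\tau_r(e_1+\kappa j)=\nu.
\]
On the support of $\tau_r$ we have $\frac12\le x/r\le1$, and $\int\tau_r\le W(r/2)\le4\nu$. Therefore
\begin{equation}\label{stat}
C^{-1}\nu\le\int\tau_re_1\le C\nu,\qquad \int x\tau_re_1\ls1.
\end{equation}
These bounds hold trivially if $r=\infty$.

For $r'<r$, the inequality $\mathcal A_r\ge\mathcal A_{r'}$ gives
\[
\int W(\chi_r-\chi_{r'})e_1\ls1+\ln(1+1/r').
\]
Integrate over $0<r'<\min\{r,1\}$, and note that $\chi_{r'}(x)=0$ for $r'\le x$. We obtain $\int\min\{x,1\}W\chi_re_1\ls1$. Hence
\[
\beta_r:=-(W\chi_r)_x=|W'|\chi_r+\tau_r
\]
satisfies
\begin{equation}\label{moment}
\int x\beta_r(1+e_1)+\int x\beta_r^2\ls1.
\end{equation}
The constant here is independent of $E$.

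\smallskip
\emph{Step 2. The truncated energy.} Multiply \eqref{e1} by $-W\chi_r$. By \eqref{poin}, its right side contributes $O(\cD_b+Q_2+\delta Q_1)$. Using \eqref{elem} in the flux, we obtain
\begin{align*}
-\frac d{dt}\int W\chi_re_1+\int\beta_r|\wt u|e_1\ls{}&\cD_b+Q_2+\delta Q_1\\
&+\int\beta_r|\psi_1|\big(e_1+\sqrt{e_1}+|\psi_{1x}|\big).
\end{align*}
By $|\psi_1|\ls\sqrt{x\cD}$ and \eqref{moment}, the last integral is at most $C(\cD\int\beta_re_1)^{1/2}+C\cD$. Since $|\wt u|$ is bounded below,
\begin{equation}\label{inner}
-\frac d{dt}\int W\chi_re_1+C^{-1}\int\beta_re_1\ls\cD_b+Q_2+\delta Q_1.
\end{equation}

\smallskip
\emph{Step 3. The momentum beyond the cutoff.} Put $\Pi_1=\rho u^2+p-\wt\rho\wt u^2-\wt p$. Then
\[
j_t+(\Pi_1-\mu\psi_{1x})_x=nd+\phi_2\wt w,\qquad C^{-1}e_*-C\le\Pi_1\le C(1+e_1).
\]
The function $\theta_r=W(1-\chi_r)$ vanishes for $x\le r/2$, and $\theta_r'=-|W'|(1-\chi_r)+\tau_r$. Direct integration shows that
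\[
\int\big(|\theta_r'|+|\theta_r'|^2+\theta_r^2+\theta_r\exp(-c_0x)\big)\ls\nu.
\]
Since $n\ls1+h^2$, \eqref{poin} gives $\int\theta_r|nd+\phi_2\wt w|\ls\cD_b+\nu$. Testing the equation for $j$ with $\theta_r$ and using \eqref{stat}, we find
\begin{equation}\label{outer}
\frac d{dt}\int\theta_rj+C^{-1}\int|W'|(1-\chi_r)e_*\ls\cD_b+\nu.
\end{equation}

\smallskip
Finally, add $\kappa$ times \eqref{outer} to \eqref{inner}. By \eqref{stat} and $e_*\ls e_1$,
\[
\int\beta_re_1\ge C^{-1}\Big(\nu+\int|W'|\chi_re_*\Big).
\]
Fix $\kappa$ so small that the error $C\kappa\nu$ is absorbed. Then take $\delta$ so small that $C\delta Q_1$ is absorbed. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Psteady} and Theorem \ref{T2}]
Choose $C_1$ large and then $\ve$ small, and put
\[
\mathcal L=E+\eta I+\ve(\mathcal A+C_1\mathcal V).
\]
By \eqref{main} and Lemmas \ref{LQ2} and \ref{LQ1}, for $\delta$ small compared with $\ve$,
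\[
\mathcal L'+C^{-1}(\cD_b+Q_1+Q_2)\le0.
\]
Moreover $1+\mathcal L$ is comparable to $1+E+\int n\zeta^2$. None of these choices involves the data, so Proposition \ref{Psteady} follows.

Now that $E$ is bounded, we have, with a constant depending on the data,
\[
g\le C\sqrt{\cD}+C\int\exp(-c_0x)\big(|\phi_1|+|\phi_2|+\rho|\psi_1|\big)\le C(\cD_b+Q_1)^{1/2}.
\]
Thus \eqref{crit} holds, and Propositions \ref{Pglobal} and \ref{Pconv} complete the proof of Theorem \ref{T2}.
\end{proof}

\end{document}
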